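\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hdir}{\vec{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\homcnt}{\textsc{hom-cnt}}

\title{Counting Homomorphisms in Degenerate Graphs\\ Beyond DAG Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan showed that the homomorphisms from a fixed graph $H$ to an $n$-vertex graph of bounded degeneracy can be counted in time $\tilde O(n^{\tau_1(H)})$, where $\tau_1(H)$ is the \emph{DAG treewidth} of $H$. Bera, Gishboliner, Levanzov, Seshadhri and Shapira proved, under a standard conjecture, that near-linear time is possible exactly when $\tau_1(H)=1$. They asked whether the exponent of the running time must tend to infinity with $\tau_1(H)$, as it does with treewidth in general graphs.

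We show that the answer is negative. There are graphs $H$ of arbitrarily large DAG treewidth whose homomorphisms can be counted exactly in time $O(n^5)$. They can be taken to be bipartite, $2$-degenerate and of arbitrarily large girth, and their width stays large even if fractional covers are allowed. We also show that no such phenomenon occurs below quadratic time. Under the hyperclique conjecture, if $H$ can be counted in time $O(n^{2-\delta})$, then the generalized hypertree version of its DAG treewidth is bounded by a function of $\delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For graphs $H$ and $G$, let $\hom(H,G)$ be the number of homomorphisms from $H$ to $G$. These numbers lie at the center of subgraph counting. Indeed, the number of copies, or of induced copies, of a graph is a linear combination of homomorphism counts, and it is as hard to compute as the hardest term \cite{CDM}. When $G$ is arbitrary, the complexity of computing $\hom(H,G)$ is governed by the treewidth of the \emph{pattern} $H$. By a theorem of Dalmau and Jonsson \cite{DJ}, a class of patterns can be counted in time $f(H)\cdot n^{O(1)}$ if and only if it has bounded treewidth, unless $\mathrm{FPT}=\#\mathrm{W}[1]$.

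Much less time may suffice when $G$ is sparse. A graph is \emph{$\kappa$-degenerate} if it has an acyclic orientation in which all out-degrees are at most $\kappa$. We write $\homcnt_H$ for the problem of computing $\hom(H,G)$ when $G$ is an $n$-vertex $\kappa$-degenerate graph. Constants hidden in running times may depend on $H$ and $\kappa$, and a running time is claimed for every fixed $\kappa$. The study of this setting goes back to Chiba and Nishizeki \cite{CN}, who counted cliques of any fixed size in linear time. Bressan \cite{Bressan} introduced the \emph{DAG treewidth} $\tau_1(H)$ and solved $\homcnt_H$ in time $\tilde O(n^{\tau_1(H)})$. Bera, Gishboliner, Levanzov, Seshadhri and Shapira \cite{BGLSS} (see also \cite{BPS}) then proved, assuming the Triangle Detection Conjecture, that time $\tilde O(n)$ is possible only if $\tau_1(H)=1$. They asked whether DAG treewidth plays in degenerate graphs the role that treewidth plays in general graphs.

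\begin{problem}[\cite{BGLSS}]\label{prob:main}
Is there a function $f$ tending to infinity such that, for every $H$, the problem $\homcnt_H$ requires time $n^{f(\tau_1(H))}$?
\end{problem}

Bressan and Roth \cite{BR} classified the tractable pattern classes for counting copies and induced copies in degenerate graphs. For homomorphisms they proved that large induced grid minors imply hardness, and Problem \ref{prob:main} remained open. In this paper we answer it in the negative. We also show that a statement of this kind does hold in the subquadratic range.

\subsection{DAG treewidth and its relaxations}

Let $\Hdir$ be a directed acyclic graph (DAG). For a vertex $u$, let $R(u)$ be the set of vertices reachable from $u$, including $u$, and for a set $B$ let $R(B)=\bigcup_{u\in B}R(u)$. The \emph{reachability hypergraph} $F_{\Hdir}$ has vertex set $V(\Hdir)$ and a hyperedge $R(u)$ for each source $u$. A \emph{tree decomposition} of a graph or hypergraph is a tree whose nodes carry sets of vertices, called \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex form a non-empty subtree.

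\begin{definition}\label{def:width}
Let $\Hdir$ be a DAG.
\begin{enumerate}
\item $\tau_1(\Hdir)$ is the least $k$ such that $F_{\Hdir}$ has a tree decomposition whose bags are sets $R(B)$, where each $B$ consists of at most $k$ sources.
\item $\gamma(\Hdir)$ is the least $k$ such that $F_{\Hdir}$ has a tree decomposition in which each bag is contained in a union of at most $k$ hyperedges.
\item $\gamma^*(\Hdir)$ is the least $k$ such that $F_{\Hdir}$ has a tree decomposition in which each bag has a fractional cover of weight at most $k$. Such a cover assigns non-negative weights to the hyperedges so that each vertex of the bag receives total weight at least $1$.
\end{enumerate}
For an undirected graph $H$, each parameter is the maximum over all acyclic orientations of $H$.
\end{definition}

Thus $\gamma$ and $\gamma^*$ are the generalized and the fractional hypertree width of the reachability hypergraph, and $\gamma^*(H)\le\gamma(H)\le\tau_1(H)$. The link between DAG treewidth and these notions is studied in \cite{BLR,KKP}. In particular, the algorithm of Bressan, Lanzinger and Roth \cite{BLR} for directed patterns solves $\homcnt_H$ with exponent $\gamma^*(H)+O(1)$. So one might hope to rescue Problem \ref{prob:main} by replacing $\tau_1$ with $\gamma^*$. Our main result rules this out as well.

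\subsection{Main result: large width and bounded exponent}

Let $\omega<2.372$ denote the exponent of matrix multiplication.

\begin{theorem}[Main result]\label{thm:main}
For all integers $k\ge1$ and $g\ge2$ there is a bipartite $2$-degenerate graph $H$ of girth greater than $g$ such that $\tau_1(H)\ge\gamma^*(H)\ge k$, and such that $\homcnt_H$ can be solved in time $O(n^{2\omega+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

The theorem is unconditional, and the algorithm is deterministic and uniform in $H$ and $\kappa$. Since $2\omega<5$, we obtain the following.

\begin{corollary}\label{cor:main}
The answer to Problem \ref{prob:main} is negative. Moreover, there is a computable class of patterns of unbounded DAG treewidth for which $\hom(H,G)$ can be computed in time $f(H,\kappa)\cdot n^5$, with $f$ computable.
\end{corollary}

In Section \ref{sec:width} we define graphs $W_{d,g}$ for $d,g\ge2$. They are bipartite and $2$-degenerate, have girth greater than $g$, and have $O(g\cdot3^d)$ vertices. Theorem \ref{thm:main} follows from the next two lemmas by taking $d=3k+1$.

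\begin{lemma}\label{lem:width}
$\gamma^*(W_{d,g})\ge(d-1)/3$.
\end{lemma}

\begin{lemma}\label{lem:algorithm}
For every $\varepsilon>0$, the problem $\homcnt_{W_{d,g}}$ can be solved in time $O(n^{2\omega+\varepsilon})$.
\end{lemma}

Let us describe the idea. The graph $W_{d,g}$ consists of a tree whose vertices are arranged in $d$ levels, with paths running along each level. To cut a level one has to remove a pair of siblings. When the tree is oriented towards its root, a directed path contains only one sibling from each pair. This is why the width is large. The algorithm, however, may look at $G$ before choosing its separators. In each pair it follows the sibling that has \emph{more} possible images in $G$. By degeneracy, the siblings it follows have only $O(n)$ joint images. The siblings it skips contribute no more than these, so the whole separator has $O(n^2)$ images. The separators obtained in this way fit together in a series-parallel manner, which leads to a bounded number of products of $O(n^2)\times O(n^2)$ matrices.

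Several ingredients have clear precedents. Splitting the input according to degrees, and using a different decomposition for each part, goes back to Alon, Yuster and Zwick \cite{AYZ}. It underlies Marx's theorem on submodular width \cite{Marx13} and its counting variant in \cite{FAQ}. The closest earlier result is Marx's construction \cite{Marx11} of hypergraphs with bounded adaptive width and unbounded fractional hypertree width. It is also built on a tree with connections along its levels, and it also chooses a root-to-leaf path according to the weights. Our graphs are relatives of the \emph{layered wheels} of Sintiari and Trotignon \cite{ST} (see also \cite{CT,ABBT}). The observation that contracting the vertical edges of such a graph can leave a series-parallel graph appears in \cite{CFHSW}.

Marx's hypergraphs do not settle Problem \ref{prob:main} by themselves, for two reasons. First, the algorithm of \cite{Marx13} decides rather than counts; see \cite{ANS,Lanzinger} for recent work and discussion on this gap. Second, an undirected pattern must be easy under \emph{every} orientation, and a graph of large girth has no large cliques that would force large hyperedges in all of them.

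The degrees in our examples are unbounded, and this is necessary. Replacing each bag $B$ of a tree decomposition of $H$ by $R(B)$ shows that $\gamma(H)\le\mathrm{tw}(H)+1$. So a class of bounded degree with unbounded $\gamma$ has unbounded treewidth. It then has arbitrarily large induced grid minors \cite{Korhonen}, and is therefore $\#\mathrm{W}[1]$-hard \cite{BR}.

\subsection{Counting in subquadratic time}

How small can the exponent in Theorem \ref{thm:main} be? We show that it cannot be less than $2$, under the following conjecture of Lincoln, Vassilevska Williams and Williams.

\begin{conjecture}[\textsc{Hyperclique Conjecture} \cite{LVW}]\label{conj:hyperclique}
For every $k\ge4$ and $\varepsilon>0$, no algorithm decides in time $O(N^{k-\varepsilon})$ whether an $N$-vertex $3$-uniform hypergraph contains a clique on $k$ vertices.
\end{conjecture}

\begin{theorem}\label{thm:subquadratic}
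Assume Conjecture \ref{conj:hyperclique}, and let $0<\delta\le1$. If $\homcnt_H$ can be solved in time $O(n^{2-\delta})$, then $\gamma(H)\le2^{O(1/\delta^3)}$.
\end{theorem}

Theorem \ref{thm:subquadratic} is a necessary condition that applies to patterns of every size. It complements the work of Paul-Pena and Seshadhri \cite{PS}, who gave subquadratic algorithms for all patterns on at most nine vertices. The proof goes through a single obstruction. Call a set of vertices in a DAG \emph{closed} if it contains all in-neighbours of its members, and \emph{connected} if it induces a connected subgraph of the underlying graph.

\begin{definition}\label{def:theta}
A \emph{$t$-theta} in a DAG consists of closed connected sets $X,Y,Z_1,\dots,Z_t$ such that $X\cap Y=\emptyset$, the sets $Z_i$ are pairwise disjoint, and each $Z_i$ intersects both $X$ and $Y$. An undirected graph $H$ \emph{contains a $t$-theta} if some acyclic orientation of an induced subgraph of $H$ has one.
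\end{definition}

\begin{lemma}\label{lem:theta}
If $t\ge2$ and $H$ contains no $t$-theta, then $\gamma(H)\le2^{O(t)}$.
\end{lemma}

\begin{lemma}\label{lem:hardness}
Let $r\ge2$ and $c\ge1$, and suppose that $H$ contains a $\binom{2r}{3}$-theta. If $\homcnt_H$ can be solved in time $O(n^c)$, then the cliques on $2r$ vertices in an $N$-vertex $3$-uniform hypergraph can be counted in time $O(N^{c(r+3)})$.
\end{lemma}

Both lemmas are unconditional. To deduce Theorem \ref{thm:subquadratic}, take $r=\lceil6/\delta\rceil$, so that $(2-\delta)(r+3)\le2r-3\delta$. By Lemma \ref{lem:hardness} and Conjecture \ref{conj:hyperclique}, $H$ contains no $\binom{2r}{3}$-theta, and so Lemma \ref{lem:theta} applies.

\paragraph{Some Open Questions}
Let $c_0$ be the infimum of all $c$ for which the patterns countable in time $O(n^c)$ have unbounded $\gamma$. Theorems \ref{thm:main} and \ref{thm:subquadratic} give $2\le c_0\le2\omega$, where the lower bound is conditional. We do not know the value of $c_0$. In particular, we do not know whether the patterns countable in quadratic time have bounded $\gamma$, and we do not obtain the characterization of these patterns that is asked for in \cite{BGLSS}. We also do not know whether $\gamma$ can be replaced by $\tau_1$ in Theorem \ref{thm:subquadratic}.

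\paragraph{Paper organization}
Section \ref{sec:width} defines the graphs $W_{d,g}$ and proves Lemma \ref{lem:width}. The algorithm of Lemma \ref{lem:algorithm} is given in Section \ref{sec:algorithm}. Lemmas \ref{lem:theta} and \ref{lem:hardness} are proved in Sections \ref{sec:theta} and \ref{sec:hardness}, respectively.

\section{The Patterns and Their Width: Proof of Lemma \ref{lem:width}}\label{sec:width}

Fix $d,g\ge2$. A \emph{word} is a string over $\{0,1,2\}$, and $\emptyset$ is the empty word. For $0\le\ell\le d-1$, \emph{level} $\ell$ consists of the words of length $\ell$, in lexicographic order. We take a vertex $\rho$, and for each word $s$ of length at most $d-1$ a pair of vertices
$$Q_s=\{v_{s,1},v_{s,2}\},$$
called the \emph{gate} of $s$. Every word of length at most $d$ has an \emph{anchor}, defined by
\begin{equation}\label{eq:anchor}
a(\emptyset)=\rho,\qquad a(s0)=a(s),\qquad a(s1)=v_{s,1},\qquad a(s2)=v_{s,2}.
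\end{equation}
Let $T$ be the graph in which both vertices of each gate $Q_s$ are joined to $a(s)$. The anchor $a(s)$ is either $\rho$ or belongs to the gate of a shorter word. Hence $T$ is a tree, and it has $3^d$ vertices. We root it at $\rho$, so that $a(s)$ is the parent of both vertices of $Q_s$.

The graph $W=W_{d,g}$ is obtained from $T$ as follows. For every two consecutive words $s,s'$ of the same level, and for all $u\in Q_s$ and $u'\in Q_{s'}$, add a path from $u$ to $u'$ with new interior vertices. We call this path a \emph{link} of that level. Its length $m(u,u')$ is whichever of $g$ and $g+1$ has the same parity as the distance between $u$ and $u'$ in $T$.

The choice of parities makes $W$ bipartite. Every cycle contains a whole link, so the girth is greater than $g$. The interior vertices of links have degree $2$, and deleting them leaves a tree, so $W$ is $2$-degenerate.

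\begin{proof}[Proof of Lemma \ref{lem:width}]
Orient the edges of $T$ towards $\rho$. In each link, choose an interior vertex and orient the edges of the link away from it. The resulting orientation $\vec W$ is acyclic. Call a path in $T$ that ends at $\rho$ a \emph{root path}. Then
\begin{equation}\label{eq:reach}
\text{each set $R(u)$ is contained in the union of two root paths and the interior of one link.}
\end{equation}

Fix a tree decomposition of $F_{\vec W}$. Every edge of $W$ lies in a hyperedge, so this is also a tree decomposition of $W$. We will find a bag with no fractional cover of weight less than $(d-1)/3$.

A \emph{traversal} of level $\ell$ is a path obtained by choosing one vertex in each gate of this level and joining consecutive choices by their links. For $\ell=0$ it is a single vertex. Any two traversals of levels $\ell<\ell'$ are joined by an edge. Indeed, let $v_{s,i}$ be a gate vertex on the first one. By \eqref{eq:anchor}, $v_{s,i}$ is the anchor of the word $si0\cdots0$ of length $\ell'$. So it is adjacent to both vertices in the gate of this word, and one of these lies on the second traversal.

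Let $\mathcal B$ be the family of all unions of two traversals of different levels. By the previous paragraph, each member of $\mathcal B$ is connected, and any two members intersect or are joined by an edge. So for each member the bags meeting it form a subtree, and these subtrees pairwise intersect. By the Helly property of subtrees, some bag $B$ meets every member of $\mathcal B$. It follows that at most one level has a traversal disjoint from $B$.

In each of the other levels, $B$ contains an interior vertex of a link or a whole gate. Otherwise we could choose a vertex outside $B$ in each gate and obtain a traversal disjoint from $B$. Let $d_1$ be the number of levels in which $B$ contains an interior vertex of a link, and let $d_2$ be the number of remaining levels in which $B$ contains a whole gate. Then $d_1+d_2\ge d-1$.

Let $Y_1\subseteq B$ consist of one interior link vertex from each of the $d_1$ levels. Choose one gate contained in $B$ from each of the $d_2$ levels, and let $T'$ be the union of the root paths starting at the vertices of these gates. Let $Y_2$ be the set of childless vertices of $T'$, so that $Y_2\subseteq B$. If a vertex is the anchor of $j\ge1$ of the chosen gates, then it has at least $2j\ge j+1$ children in $T'$. A non-empty rooted tree has $1+\sum_v(c_v-1)$ childless vertices, where $v$ ranges over the other vertices and $c_v$ is the number of children of $v$. Hence $|Y_2|\ge d_2$.

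A link contains at most one vertex of $Y_1$, and a root path contains at most one vertex of $Y_2$. By \eqref{eq:reach}, every hyperedge contains at most three vertices of $Y_1\cup Y_2$. So every fractional cover of $B$ has weight at least $(|Y_1|+|Y_2|)/3\ge(d-1)/3$.
\end{proof}

\section{Choosing the Separators Adaptively: Proof of Lemma \ref{lem:algorithm}}\label{sec:algorithm}

Let $G$ be a $\kappa$-degenerate graph on $n$ vertices, where $\kappa\ge1$, and let $A$ be its adjacency matrix. Write $N(x)$ for the set of neighbours of $x$ in $G$, and $\Hom(T,G)$ for the set of homomorphisms from $T$ to $G$. The links have disjoint interiors, so
\begin{equation}\label{eq:weight}
\hom(W,G)=\sum_{\varphi\in\Hom(T,G)}w(\varphi),\qquad\text{where}\qquad w(\varphi)=\prod_{(u,u')}A^{m(u,u')}\big[\varphi(u),\varphi(u')\big]
\end{equation}
and the product is over the pairs of ends of links. Since $A$ has at most $2\kappa n$ non-zero entries, we can compute $A^g$ and $A^{g+1}$ with $O(n^2)$ arithmetic operations. The values we compute count maps from subsets of $V(W)$ to $V(G)$, so they have $O(\log n)$ bits.

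Our first step splits the sum \eqref{eq:weight} into parts in which degrees are nearly constant. A \emph{list assignment} $D$ gives each $v\in V(T)$ a set $D_v\subseteq V(G)$. A map $\varphi$ defined on a subset of $V(T)$ \emph{respects} $D$ if $\varphi(v)\in D_v$ for every $v$ in its domain.

\begin{definition}\label{def:uniform}
A list assignment $D$ is \emph{uniform} if all lists are non-empty, and for every $v\in V(T)\setminus\{\rho\}$ with parent $u$ there is a number $\delta_v\ge1$ such that
\begin{equation}\label{eq:uniform}
\delta_v\le|N(x)\cap D_v|<2\delta_v\qquad\text{for all }x\in D_u.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:uniform}
In time $\tilde O(n)$ one can compute at most $(1+\log_2n)^{3^d}$ uniform list assignments, together with their numbers $\delta_v$, such that every $\varphi\in\Hom(T,G)$ respects exactly one of them.
\end{lemma}

\begin{proof}
Go over all vectors $(\delta_v)_{v\ne\rho}$ whose entries are powers of two between $1$ and $n$. For each vector, define lists from the leaves of $T$ upwards by
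$$D_u=\{x\in V(G):\ \delta_v\le|N(x)\cap D_v|<2\delta_v\text{ for every child $v$ of $u$}\}.$$
In particular, $D_u=V(G)$ if $u$ has no children. This takes linear time per vector. We discard the vectors that produce an empty list. The remaining list assignments are uniform.

Let $\varphi\in\Hom(T,G)$. Note that $D_u$ depends only on the numbers $\delta_v$ with $v$ a proper descendant of $u$. We claim that there is exactly one choice of these numbers for which the restriction of $\varphi$ to the subtree rooted at $u$ respects the lists. This is clear if $u$ has no children. Otherwise, by induction, the numbers below each child $v$ of $u$ are determined, and the resulting list $D_v$ contains $\varphi(v)$. Thus $1\le|N(\varphi(u))\cap D_v|\le n$, and exactly one value of $\delta_v$ is compatible with $\varphi(u)\in D_u$. This proves the claim, and the case $u=\rho$ gives the lemma.
\end{proof}

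From now on we fix one of these list assignments $D$. It suffices to compute
$$\Sigma_D=\sum\big\{w(\varphi):\ \varphi\in\Hom(T,G)\text{ respects }D\big\}.$$
Degeneracy enters through the next lemma, which says that a large $\delta_v$ forces the lists to grow.

\begin{lemma}\label{lem:growth}
Let $v$ be a child of $u$ in $T$. If $\delta_v\ge2\kappa$, then $\delta_v\le2\kappa\cdot|D_v|/|D_u|$.
\end{lemma}

\begin{proof}
Orient $G$ so that all out-degrees are at most $\kappa$, and consider the pairs $(x,y)\in D_u\times D_v$ that are adjacent in $G$. By \eqref{eq:uniform} there are at least $\delta_v|D_u|$ of them. At most $\kappa|D_u|$ are oriented from $x$ to $y$, and at most $\kappa|D_v|$ are oriented from $y$ to $x$. Hence $\kappa|D_v|\ge(\delta_v-\kappa)|D_u|\ge\delta_v|D_u|/2$.
\end{proof}

We now choose the separators. For a word $s$ of length at most $d-1$, write $\delta_{s,i}$ for $\delta_{v_{s,i}}$, and fix $i\in\{1,2\}$ for which $\delta_{s,i}$ is largest. Define the \emph{successor} of $s$ by
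$$s^+=\begin{cases}s0&\text{if }\delta_{s,i}<2\kappa,\\ si&\text{otherwise.}\end{cases}$$
We claim that
\begin{equation}\label{eq:step}
\delta_{s,1}\,\delta_{s,2}\le4\kappa^2\left(\frac{|D_{a(s^+)}|}{|D_{a(s)}|}\right)^2.
\end{equation}
If $s^+=s0$, then $a(s^+)=a(s)$ and both factors on the left are less than $2\kappa$. Otherwise $a(s^+)=v_{s,i}$ is a child of $a(s)$, and \eqref{eq:step} follows from $\delta_{s,1}\delta_{s,2}\le\delta_{s,i}^2$ and Lemma \ref{lem:growth}.

Let $s_0=s$ and $s_{j+1}=s_j^+$, and let $s_p$ be the word of length $d$ in this sequence. The \emph{column} of $s$ is
$$C(s)=\{a(s)\}\cup Q_{s_0}\cup\dots\cup Q_{s_{p-1}}.$$
By \eqref{eq:anchor} we have $a(s_{j+1})\in\{a(s_j)\}\cup Q_{s_j}$. Hence $C(s)$ induces a subtree of $T$ with top vertex $a(s)$, and $C(s_j)\subseteq C(s)$ for all $j<p$. Let $\Omega(s)$ be the set of homomorphisms from $T[C(s)]$ to $G$ that respect $D$, and put $M=(4\kappa)^{2d}n^2$.

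\begin{lemma}\label{lem:column}
For every word $s$ of length at most $d-1$ we have $|\Omega(s)|\le M$, and $\Omega(s)$ can be listed in time $O(M)$.
\end{lemma}

\begin{proof}
Choose the images of the vertices of $C(s)$ from the top down. There are $|D_{a(s)}|$ choices for $a(s)$. By \eqref{eq:uniform}, there are at least one and fewer than $2\delta_v$ choices for each further vertex $v$. Applying \eqref{eq:step} and telescoping, we get
$$|\Omega(s)|\le|D_{a(s)}|\prod_{j=0}^{p-1}4\,\delta_{s_j,1}\,\delta_{s_j,2}\le|D_{a(s)}|\cdot(16\kappa^2)^p\left(\frac{|D_{a(s_p)}|}{|D_{a(s)}|}\right)^2\le(4\kappa)^{2d}n^2.$$
Every partial choice extends to a full one. So after computing the sets $N(x)\cap D_v$, which takes linear time, this process lists $\Omega(s)$ in time $O(M)$.
\end{proof}

It remains to assemble the columns.

\begin{lemma}\label{lem:assemble}
$\Sigma_D$ can be computed using at most $3^d$ products of matrices of dimensions at most $M\times M$, and $\tilde O(M^2)$ additional time.
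\end{lemma}

\begin{proof}
In this proof all words have length at most $d-1$. Call a word a \emph{head} if it is not the successor of any word. The \emph{thread} of a head $h$ is the sequence $h,h^+,h^{++},\dots$, continued down to level $d-1$. The threads partition the words, and a thread has at most one word in each level. Write $\theta(s)$ for the thread containing $s$. To each thread $\theta$, with head $h$, we assign a variable $x_\theta$ ranging over $\Omega(h)$. Note that $x_{\theta(s)}$ is defined on all of $C(s)$, and in particular on $\{a(s)\}\cup Q_s$.

We define two kinds of \emph{factors}, each of which is a function of two variables.
\begin{itemize}
\item Let $h=sj$ be a non-empty head, where $j\in\{0,1,2\}$. By \eqref{eq:anchor} we have $a(h)\in\{a(s)\}\cup Q_s$. The \emph{anchor factor} of $h$ equals $1$ if $x_{\theta(h)}(a(h))=x_{\theta(s)}(a(h))$, and $0$ otherwise.
\item Let $s,s'$ be consecutive words of level $\ell$. They give the following \emph{link factor} of level $\ell$:
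$$\prod_{u\in Q_s,\ u'\in Q_{s'}}A^{m(u,u')}\big[x_{\theta(s)}(u),\,x_{\theta(s')}(u')\big].$$
\end{itemize}

We first check that $\Sigma_D$ is the sum, over all values of the variables, of the product of all factors. List the heads in order of non-decreasing length. The column of a non-empty head $h=sj$ meets the union of the earlier columns exactly in $a(h)$, and this vertex lies in the column of the head of $\theta(s)$. So the anchor factors all equal $1$ if and only if the maps $x_\theta$ are restrictions of a single map $\varphi:V(T)\to V(G)$. Every edge of $T$ lies within the column of some head. Hence the maps $\varphi$ that arise in this way are exactly the homomorphisms that respect $D$. For each of them, the product of the link factors is $w(\varphi)$.

We now sum out the variables one at a time, in stages $\ell=d-1,\dots,1$. In stage $\ell$ we eliminate the threads whose heads have length $\ell$. The threads present at the start of this stage are those that contain a word of level $\ell$, and we order them according to these words. Two threads are \emph{neighbours} if they are consecutive among those not yet eliminated. We maintain the invariant that each current factor is of one of the following types:
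\begin{enumerate}
\item[(i)] a function of one thread, or of two neighbours;
\item[(ii)] the anchor factor of a head whose thread has not been eliminated;
\item[(iii)] a link factor of a level less than $\ell$.
\end{enumerate}
This holds at the start of stage $d-1$.

For each word $s$ of length $\ell-1$, exactly two of the words $s0,s1,s2$ are heads. The third is $s^+$, and it belongs to $\theta(s)$. We eliminate the threads of these two heads, starting with $s1$ if it is one of them. This ensures that when we come to a head $h=sj$, the threads $\theta(h)$ and $\theta(s)$ are neighbours. The thread $\theta(h)$ has no word of length less than $\ell$. So it occurs in no factor of type (iii), and in no factor of type (ii) other than the anchor factor of $h$. Therefore each factor involving $\theta(h)$ involves at most one other thread, and that thread is a neighbour of $\theta(h)$.

Suppose that $\theta(h)$ has two neighbours $\theta'$ and $\theta''$. Multiply the factors involving $\theta(h)$ entrywise into two matrices, one indexed by $(x_{\theta'},x_{\theta(h)})$ and the other by $(x_{\theta(h)},x_{\theta''})$. Summing over $x_{\theta(h)}$ amounts to multiplying these two matrices. The result is a factor on $\theta'$ and $\theta''$, which have now become neighbours. If $\theta(h)$ has only one neighbour, the same step gives a factor on that neighbour alone. In both cases the invariant is preserved.

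At the end of stage $\ell$, the remaining threads are the $\theta(s)$ with $s$ in level $\ell-1$, and they appear in the order of that level. So the link factors of level $\ell-1$ are now of type (i), and the invariant holds for the next stage. After stage $1$ only $\theta(\emptyset)$ is left, and we sum over its variable directly.

There are at most $3^d$ threads. By Lemma \ref{lem:column}, each variable takes at most $M$ values, so each factor can be tabulated in time $\tilde O(M^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:algorithm}]
By \eqref{eq:weight} and Lemma \ref{lem:uniform}, $\hom(W,G)$ is the sum of polylogarithmically many numbers $\Sigma_D$. By Lemma \ref{lem:assemble}, each of them can be computed in time $\tilde O(M^{\omega+\varepsilon/4})$. Since $M=O(n^2)$, the total time is $O(n^{2\omega+\varepsilon})$.
\end{proof}

\section{Large Width Forces a Theta: Proof of Lemma \ref{lem:theta}}\label{sec:theta}

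We use two known results. A graph has $K_{2,t}$ as an \emph{induced minor} if it has disjoint non-empty connected vertex sets, one for each vertex of $K_{2,t}$, such that two of the sets are joined by an edge exactly when the corresponding vertices of $K_{2,t}$ are adjacent.

\begin{lemma}[Dallard, Milani\v c and \v Storgel \cite{DMS}]\label{lem:DMS}
Let $t\ge2$. A graph that does not have $K_{2,t}$ as an induced minor has a tree decomposition in which no bag contains an independent set of size greater than $2t-2$.
\end{lemma}

For a hypergraph with non-empty edges, let $\nu$ be the maximum number of pairwise disjoint edges. Let $\lambda$ be the largest $k\ge2$ for which there are edges $e_1,\dots,e_k$ such that, for all $i<j$, some vertex lies in $e_i$ and $e_j$ but in none of the other $k-2$ edges. If there is no such $k$, put $\lambda=2$.

\begin{lemma}[Ding, Seymour and Winkler \cite{DSW}]\label{lem:DSW}
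Every such hypergraph has a set of at most $11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2$ vertices that meets all edges.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
Fix an acyclic orientation $\Hdir$ of $H$. For a vertex $v$, let $\mathrm{An}(v)=\{u:v\in R(u)\}$ be its set of ancestors. This set is closed and connected. Let $P$ be the graph on $V(H)$ in which distinct vertices $v,v'$ are adjacent if $\mathrm{An}(v)\cap\mathrm{An}(v')\ne\emptyset$. Equivalently, $v$ and $v'$ lie in a common hyperedge of $F_{\Hdir}$.

Suppose that $P$ has $K_{2,t}$ as an induced minor, and replace each of the $t+2$ sets $B$ that witness this by $\bigcup_{v\in B}\mathrm{An}(v)$. The new sets are closed. They are connected in $H$, because the old sets are connected in $P$. Two of the new sets intersect exactly when the corresponding old sets are joined by an edge of $P$. So the new sets form a $t$-theta, contrary to our assumption.

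Hence Lemma \ref{lem:DMS} applies to $P$. The hyperedges of $F_{\Hdir}$ are cliques of $P$, and every clique lies in a bag, so the resulting decomposition is a tree decomposition of $F_{\Hdir}$. It remains to cover an arbitrary bag $B$ by $2^{O(t)}$ hyperedges.

Consider the hypergraph whose vertices are the sources of $\Hdir$, and which has, for each $v\in B$, an edge consisting of the sources that reach $v$. Pairwise disjoint edges correspond to an independent set of $P$ inside $B$, so $\nu\le2t-2$.

We claim that $\lambda\le t+1$. If not, then there are distinct vertices $x,y,z_1,\dots,z_t\in B$ such that for any two of them, some source reaches these two and none of the others. Let $S$ consist of one such source for each of the $2t$ pairs $\{x,z_i\}$ and $\{y,z_i\}$, and let $U=R(S)$. Put
$$X=\mathrm{An}(x)\cap U,\qquad Y=\mathrm{An}(y)\cap U,\qquad Z_i=\mathrm{An}(z_i)\cap U.$$
A directed path that starts in $U$ stays in $U$, so these sets are closed and connected in $\Hdir[U]$. A vertex of $X\cap Y$ would be reachable from some source in $S$, and that source would reach both $x$ and $y$. No source in $S$ does so, and hence $X\cap Y=\emptyset$. In the same way, the sets $Z_i$ are pairwise disjoint. Finally, the sources chosen for $\{x,z_i\}$ and $\{y,z_i\}$ lie in $X\cap Z_i$ and $Y\cap Z_i$, respectively. Thus $\Hdir[U]$ has a $t$-theta. This contradiction proves the claim.

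By Lemma \ref{lem:DSW}, there is a set of $2^{O(t)}$ sources that together reach every vertex of $B$. Their hyperedges cover $B$, as required.
\end{proof}

\section{Thetas Are Hard: Proof of Lemma \ref{lem:hardness}}\label{sec:hardness}

We use the standard method of assigning to each variable of a hard problem a connected part of the pattern \cite{Marx13,FKZ}, followed by inclusion-exclusion over color classes as in \cite{BGLSS}.

\begin{proof}[Proof of Lemma \ref{lem:hardness}]
Let $h=|V(H)|$. Fix $U\subseteq V(H)$ and an acyclic orientation of $H[U]$ that has a $\binom{2r}{3}$-theta. Denote its sets by $X$, $Y$ and $Z_\Delta$, where $\Delta$ ranges over the $3$-element subsets of $[2r]$. For $i\in[2r]$, define
$$U_i=X\cup\bigcup_{\Delta\ni i}Z_\Delta\quad\text{if }i\le r,\qquad\qquad U_i=Y\cup\bigcup_{\Delta\ni i}Z_\Delta\quad\text{if }i>r.$$
Each $U_i$ is closed in the orientation of $H[U]$. It is also connected, since every $Z_\Delta$ meets both $X$ and $Y$. Give each $v\in V(H)$ the \emph{label} $L(v)=\{i:v\in U_i\}$. The labels have the following properties.
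\begin{enumerate}
\item $|L(v)|\le r+3$, because $v$ lies in at most one of $X,Y$ and in at most one $Z_\Delta$.
\item Every triple $\Delta$ is contained in some label, namely in $L(v)$ for any $v\in Z_\Delta$.
\item If $\{u,v\}\in E(H)$, then one of $L(u),L(v)$ contains the other. Indeed, vertices outside $U$ have empty labels, and if $u\to v$ is an arc inside $U$ then $L(v)\subseteq L(u)$, as each $U_i$ is closed.
\end{enumerate}

Given a $3$-uniform hypergraph $K$ on $N$ vertices, we construct a graph $G$ with vertex classes $V_v$, one for each $v\in V(H)$. The class $V_v$ consists of the pairs $(v,\alpha)$ in which $\alpha:L(v)\to V(K)$ maps every $3$-element subset of $L(v)$ onto an edge of $K$. We join $(u,\alpha)$ to $(v,\beta)$ if $\{u,v\}\in E(H)$ and $\alpha,\beta$ agree on $L(u)\cap L(v)$.

By Item 1, $G$ has at most $hN^{r+3}$ vertices. Order the classes by non-increasing label size. By Item 3, each vertex has at most one neighbour in each later class. So $G$ is $h$-degenerate, and it can be constructed in time $O(N^{r+3})$.

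Call a homomorphism $\varphi:H\to G$ \emph{aligned} if $\varphi(v)\in V_v$ for all $v$. Since $U_i$ is connected, an aligned homomorphism assigns the same vertex of $K$ to $i$ at all vertices of $U_i$. By Item 2, the resulting map $[2r]\to V(K)$ sends every triple onto an edge of $K$. Conversely, every such map gives exactly one aligned homomorphism. Hence the number of aligned homomorphisms is $(2r)!\cdot q$, where $q$ is the number of cliques on $2r$ vertices in $K$.

Suppose that the image of a homomorphism $H\to G$ meets all $h$ classes. Composing it with the projection $(v,\alpha)\mapsto v$ gives a bijective homomorphism from $H$ to itself, that is, an automorphism. So each such homomorphism is, in a unique way, an automorphism of $H$ followed by an aligned homomorphism. By inclusion-exclusion,
$$|\mathrm{Aut}(H)|\cdot(2r)!\cdot q=\sum_{I\subseteq V(H)}(-1)^{h-|I|}\,\hom\Big(H,\ G\Big[\bigcup_{v\in I}V_v\Big]\Big).$$
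The $2^h$ graphs on the right are $h$-degenerate and have $O(N^{r+3})$ vertices. Therefore $q$ can be computed in time $O(N^{c(r+3)})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FAQ} M. Abo Khamis, R. R. Curtin, B. Moseley, H. Q. Ngo, X. Nguyen, D. Olteanu and M. Schleich, Functional aggregate queries with additive inequalities, ACM Trans. Database Syst. 45 (2020).

\bibitem{ANS} M. Abo Khamis, H. Q. Ngo and D. Suciu, Query optimization and evaluation via information theory: a tutorial, arXiv:2604.04893, 2026.

\bibitem{ABBT} B. Alecu, \'E. Bonnet, P. Bureo Villafana and N. Trotignon, Every graph is essential to large treewidth, arXiv:2502.14775, 2025.

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Finding and counting given length cycles, Algorithmica 17 (1997), 209--223.

\bibitem{BGLSS} S. K. Bera, L. Gishboliner, Y. Levanzov, C. Seshadhri and A. Shapira, Counting subgraphs in degenerate graphs, J. ACM 69 (2022).

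\bibitem{BPS} S. K. Bera, N. Pashanasangi and C. Seshadhri, Near-linear time homomorphism counting in bounded degeneracy graphs: the barrier of long induced cycles, Proc. SODA 2021.

\bibitem{Bressan} M. Bressan, Faster algorithms for counting subgraphs in sparse graphs, Algorithmica 83 (2021), 2578--2605.

\bibitem{BLR} M. Bressan, M. Lanzinger and M. Roth, The complexity of pattern counting in directed graphs, parameterised by the outdegree, Proc. STOC 2023.

\bibitem{BR} M. Bressan and M. Roth, Exact and approximate pattern counting in degenerate graphs: new algorithms, hardness results, and complexity dichotomies, Proc. FOCS 2021.

\bibitem{CN} N. Chiba and T. Nishizeki, Arboricity and subgraph listing algorithms, SIAM J. Comput. 14 (1985), 210--223.

\bibitem{CFHSW} M. Chudnovsky, D. Fischer, S. Hajebi, S. Spirkl and B. Walczak, A simple layered-wheel-like construction, arXiv:2507.06169, 2025.

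\bibitem{CT} M. Chudnovsky and N. Trotignon, On treewidth and maximum cliques, arXiv:2405.07471, 2024.

\bibitem{CDM} R. Curticapean, H. Dell and D. Marx, Homomorphisms are a good basis for counting small subgraphs, Proc. STOC 2017.

\bibitem{DMS} C. Dallard, M. Milani\v c and K. \v Storgel, Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure, J. Combin. Theory Ser. B 167 (2024), 338--391.

\bibitem{DJ} V. Dalmau and P. Jonsson, The complexity of counting homomorphisms seen from the other side, Theoret. Comput. Sci. 329 (2004), 315--323.

\bibitem{DSW} G. Ding, P. Seymour and P. Winkler, Bounding the vertex cover number of a hypergraph, Combinatorica 14 (1994), 23--34.

\bibitem{FKZ} A. Z. Fan, P. Koutris and H. Zhao, The fine-grained complexity of Boolean conjunctive queries and sum-product problems, Proc. ICALP 2023.

\bibitem{KKP} B. Komarath, A. Kumar and A. Pareek, Counting patterns in degenerate graphs in constant space, arXiv:2511.04258, 2025.

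\bibitem{Korhonen} T. Korhonen, Grid induced minor theorem in graphs of small degree, J. Combin. Theory Ser. B 160 (2023), 206--214.

\bibitem{Lanzinger} M. Lanzinger, FPT iff PTIME for homomorphism problems on sparse-incidence and bounded-independence patterns, arXiv:2609.21840, 2026.

\bibitem{LVW} A. Lincoln, V. Vassilevska Williams and R. Williams, Tight hardness for shortest cycles and paths in sparse graphs, Proc. SODA 2018.

\bibitem{Marx11} D. Marx, Tractable structures for constraint satisfaction with truth tables, Theory Comput. Syst. 48 (2011), 444--464.

\bibitem{Marx13} D. Marx, Tractable hypergraph properties for constraint satisfaction and conjunctive queries, J. ACM 60 (2013).

\bibitem{PS} D. Paul-Pena and C. Seshadhri, Subgraph counting in subquadratic time for bounded degeneracy graphs, Proc. ICALP 2025.

\bibitem{ST} N. L. D. Sintiari and N. Trotignon, (Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels, J. Graph Theory 97 (2021), 475--509.

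\end{thebibliography}
\end{document}
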